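\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{A short proof of normalization for planar string diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delpeuch and Vicary proved that right exchanges bring any
boundary-connected string diagram with $n$ vertices to a unique normal
form in $O(n^3)$ steps. We derive their theorem from one observation: two
vertices at graph distance $d$ are exchanged at most $d-1$ times. For
connected diagrams this gives the exact bound $\binom n3$. A second short
argument, which contracts a shortest edge, recovers their algorithms for
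normal forms and equivalence and their solution of Selinger's conjecture.
It also extends their linear-time equivalence test to disconnected
diagrams.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation and summary}

A planar string diagram depicts a morphism of a free monoidal category,
with generators drawn as vertices and objects as edges running downwards.
Two diagrams depict the same morphism exactly when they are related by
\emph{exchanges}, in which two vertices lying side by side swap heights.
Delpeuch and Vicary~\cite{DV} studied the \emph{right} exchanges, those in
which the vertex on the right moves down. Their main theorem is that these
form a terminating and confluent rewriting system on boundary-connected
diagrams, with reductions of at most cubic length.

The difficulty is termination. Two vertices can circle each other, and so
be exchanged many times. Our proof rests on the fact that they must take
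their edges with them: an edge can get from the right of another edge to
its left only by passing wholly above or below it. Exchanges of two
vertices therefore force exchanges of their neighbours, and we can argue
by induction on distance.

For diagrams with $n$ vertices and $m$ edges, we prove the following.
\begin{itemize}
\item Right exchanges are terminating and confluent on boundary-connected
diagrams. A reduction has at most $\binom{n+2}3$ steps, and at most
$\binom n3$ if the diagram is connected (Theorem~\ref{thm:main}).
\item The normal form can be built in $O(nm)$ time (Theorem~\ref{thm:nf}).
\item Equivalence of arbitrary diagrams is decidable in $O(nm)$ time, and
in $O(n+m)$ time in the machine model of~\cite{DV}
(Theorem~\ref{thm:word}).
\item Diagrams related by a planar isotopy are equivalent, whether or not
the isotopy is recumbent (Corollary~\ref{cor:isotopy}).
\end{itemize}
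These statements are due to~\cite{DV}, apart from the explicit upper
bounds and the linear running time for disconnected diagrams. Our main
contribution is the proofs.

\subsection{Related work}

In~\cite{DV}, termination is first proved for path-shaped diagrams. A
reduction is extended, rearranged by braid moves, and split into a
``collapsible'' part and a ``funnel''. The cubic bound then needs a
weighted recurrence and the unfolding of a spanning tree into a path.
Lemmas~\ref{lem:sides} and~\ref{lem:distance} and a count of triples
replace all of this. We keep from~\cite{DV} the encoding of diagrams, the
frame that closes off the boundary, the hexagon for local confluence, the
plan of computing a normal form by shrinking a diagram and regrowing it,
and the tree of components and faces. No result of that paper is assumed.

We know of no other proof of the normalization theorem in full generality.
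Cailler, Delorme, Perdrix and Tourret~\cite{CDPT} treat, at the level of
terms, the case where every vertex has an input and an output. Oriented
exchanges also appear in rewriting for Gray categories~\cite{FM}, and the
normal form is used by Barbier and Schelstraete~\cite{BS}.

Theorem~\ref{thm:scheme}, on which our equivalence test rests, is an
analogue of Power's pasting theorem~\cite{Pow} that allows empty sources
and targets. A geometric counterpart of its connected case is the morphing
theorem of Da Lozzo et al.~\cite{DDFPR} for upward planar drawings, and
Lu~\cite{Lu} has given another solution of Selinger's conjecture by way of
such drawings. Induction by edge contraction is classical in that
subject~\cite{DT}, and the last edge of a path is contracted
in~\cite{DV}. Coding a rooted plane graph by a traversal goes back to
Weinberg~\cite{Wei}. Our choice of root is a variant of the cycle
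lemma~\cite{DM}, as is the ``mountain range'' argument of~\cite{DV}.

\subsection{Outline}

Section~\ref{sec:defs} fixes notation.
Sections~\ref{sec:term}--\ref{sec:conf} contain the whole proof of the
main theorem. Section~\ref{sec:nf} introduces contraction and uses it to
compute normal forms. Section~\ref{sec:disc} uses it to obtain a complete
invariant of arbitrary diagrams, which is applied to the word problem in
Section~\ref{sec:word} and to isotopy in Section~\ref{sec:isotopy}.

\section{Monoidal categories and string diagrams}\label{sec:defs}

\subsection{Combinatorial encoding}

We use the encoding of~\cite{DV}, with names attached to vertices and
edges. A \emph{factor} of a word is a contiguous subword.

\begin{defi}
A \emph{diagram} is a sequence $W_0,x_1,W_1,\dots,x_n,W_n$, read from top
to bottom. Each \emph{level} $W_i$ is a word of distinct letters, called
\emph{edges}. Each \emph{vertex} $x=x_i$ has a word of \emph{inputs}
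$\In(x)$, a word of \emph{outputs} $\Out(x)$ and a \emph{position} $h(x)$,
such that
\begin{equation}\label{eq:slice}
W_{i-1}=A\,\In(x)\,B,\qquad W_i=A\,\Out(x)\,B,\qquad |A|=h(x)
\end{equation}
for some words $A,B$, and no output of $x$ occurs in an earlier level. We
put $\Delta(x)=|\Out(x)|-|\In(x)|$.
\end{defi}

The levels containing a given edge form an interval. Two edges appear in
the same left-to-right order in all levels containing both. Diagrams that
differ only in their names are regarded as equal, so a diagram is
specified by $|W_0|$ and the numbers $h(x_i)$, $|\In(x_i)|$,
$|\Out(x_i)|$. Vertices and edges may also carry labels from a fixed
finite signature, which are simply carried along.

\begin{defi}
Let $x$ be directly above $y$, with $h(x)\ge h(y)+|\In(y)|$. The three
levels next to $x$ and $y$ then have the form
\begin{equation}\label{eq:exchange}
A\,\In(y)\,B\,\In(x)\,C,\qquad
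A\,\In(y)\,B\,\Out(x)\,C,\qquad
A\,\Out(y)\,B\,\Out(x)\,C.
\end{equation}
The \emph{right exchange} of $x$ and $y$ moves $x$ below $y$ and replaces
the middle level by $A\,\Out(y)\,B\,\In(x)\,C$. It adds $\Delta(y)$ to
$h(x)$ and changes no other position. Its inverse is a \emph{left
exchange}.
\end{defi}

A \emph{reduction} is a sequence of right exchanges, and a diagram is
\emph{normal} if it admits no right exchange. Diagrams are
\emph{equivalent}, written $D\simeq E$, if they are related by left and
right exchanges. This is equality in the free monoidal
category~\cite{JS}. Reflection in a vertical line swaps the two kinds of
exchange, so all our results hold for left exchanges too.

\subsection{Boundaries}

The \emph{distance} $d(u,v)$ between two vertices is the least number of
edges in a path joining them, directions being ignored. Exchanges do not
affect it. A diagram is \emph{connected} if all distances are finite. It
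is \emph{boundary-connected} if it is connected, or if every vertex is
joined by a path to the boundary, that is, to an edge of $W_0$ or $W_n$.
It is \emph{closed} if $W_0$ and $W_n$ are empty.

The \emph{framing} $\widehat D$ of $D$ is the closed diagram obtained as
follows. Replace each $W_i$ by $\ell W_i r$, where $\ell$ and $r$ are new
edges. Then add a top vertex with outputs $\ell W_0r$ and a bottom vertex
with inputs $\ell W_nr$, giving these two vertices special labels. All
other vertices lie between $\ell$ and $r$, so neither new vertex can take
part in an exchange. Thus $\widehat D$ has the same exchanges as $D$, and
$D\simeq E$ if and only if $\widehat D\simeq\widehat E$. If every vertex
of $D$ is joined to the boundary, then $\widehat D$ is connected.

\section{Termination}\label{sec:term}

Say that two distinct edges \emph{overlap} if some level contains both.

\begin{lem}\label{lem:sides}
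Let $D\to D'$ be a right exchange moving $x$ down and $y$ up, and let
$e,f$ be distinct edges.
\begin{enumerate}
\item[(a)] If $e$ and $f$ overlap in both $D$ and $D'$, then the same one
is on the left in both.
\item[(b)] If $e$ is incident to $x$ and $f$ to $y$, then $e$ is to the
right of $f$ in each of $D,D'$ in which they overlap.
\end{enumerate}
\end{lem}

\begin{proof}
Both before and after the exchange, the three levels next to $x$ and $y$
are subwords of
\[ Z=A\,\In(y)\,\Out(y)\,B\,\In(x)\,\Out(x)\,C, \]
which has no repeated letter. Only the middle level changes. In~(a),
either $e$ and $f$ share an unchanged level, or they share the middle
level in both diagrams and are ordered as in $Z$.

In~(b), the levels containing $e$, the levels containing $f$, and the
three levels next to $x$ and $y$ form three pairwise intersecting
intervals. These have a common member. So $e$ and $f$ are ordered as in
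$Z$, where $f$ comes first.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,
  dot/.style={circle,fill,inner sep=1.3pt}]
\draw (0,1) node[dot,label=left:$v$]{} -- node[right]{$f$}
      (0,0) node[dot,label=left:$v'$]{};
\draw (1.2,1) node[dot,label=right:$u$]{} -- node[left]{$e$}
      (1.2,2) node[dot,label=right:$u'$]{};
\draw[->,gray] (1.2,.7) -- (1.2,0);
\begin{scope}[xshift=6cm]
\draw (0,2) node[dot,label=right:$v$]{} --
      (0,1.1) node[dot,label=right:$v'$]{};
\draw (0,-.5) node[dot,label=right:$u$]{} --
      (0,.4) node[dot,label=right:$u'$]{};
\draw[->,gray] (-.3,0) -- (-1,0);
\end{scope}
\begin{scope}[xshift=12cm]
\draw (0,1) node[dot,label=right:$v$]{} --
      (0,0) node[dot,label=right:$v'$]{};
\draw (-1.2,1) node[dot,label=left:$u$]{} --
      (-1.2,2) node[dot,label=left:$u'$]{};
\draw[->,gray] (-1.2,0) -- (-1.2,.7);
\end{scope}
\end{tikzpicture}
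\caption{Between two exchanges of $u$ and $v$, the edges $e$ and $f$ must
stop overlapping.}
\end{figure}

\begin{lem}\label{lem:distance}
In any reduction, two vertices $u,v$ at finite distance $d\ge1$ are
exchanged at most $d-1$ times.
\end{lem}

\begin{proof}
We fix a finite reduction and use induction on $d$. The two ends of an
edge are never exchanged, which settles $d=1$. Let $d\ge2$, and suppose
that $u$ and $v$ are exchanged $N\ge2$ times. Take a shortest path from
$u$ to $v$, with first edge $e=uu'$ and last edge $f=v'v$.

Between two successive exchanges of $u$ and $v$ there is a diagram in
which $e$ and $f$ do not overlap. Indeed, $u$ moves down in one of these
exchanges and up in the other. If $e$ and $f$ overlapped throughout, they
would change sides by Lemma~\ref{lem:sides}(b), contradicting
Lemma~\ref{lem:sides}(a). Choose one such diagram for each two successive
exchanges, obtaining $G_1,\dots,G_{N-1}$.

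If $d=2$, then $u'=v'$. Since $e$ and $f$ do not overlap in $G_1$, one is
an input of this vertex and the other an output. It therefore always lies
between $u$ and $v$ in height, and these cannot be exchanged at all, a
contradiction.

If $d\ge3$, then in each $G_i$ both ends of one of $e,f$ lie above both
ends of the other. So $u'$ is above $v'$ in $G_i$ exactly when $u$ is
above $v$, and this alternates with $i$. Hence $u'$ and $v'$ are exchanged
at least $N-2$ times. Their distance is $d-2$, so $N-2\le d-3$ by
induction.
\end{proof}

In particular, reductions of connected diagrams terminate.

\section{Upper bound on reduction length}

\begin{thm}\label{thm:bound}
A reduction of a diagram with $n$ vertices has length at most $\binom n3$
if the diagram is connected, and at most $\binom{n+2}3$ if it is
boundary-connected.
\end{thm}

\begin{proof}
By framing, it suffices to treat the connected case. By
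Lemma~\ref{lem:distance} the length is at most
$\sum_{\{u,v\}}(d(u,v)-1)$. Choose a shortest path for each pair
$\{u,v\}$. Its $d(u,v)-1$ interior vertices $w$ give as many triples
$\{u,v,w\}$. No triple arises from two pairs, since $\{u,v\}$ is its
unique pair at greatest distance. So the sum is at most $\binom n3$.
\end{proof}

The spirals of~\cite[Section~3]{DV} take exactly $\binom n3$ steps to
normalize, so the first bound cannot be lowered for any $n$.

\section{Confluence}\label{sec:conf}

\begin{lem}\label{lem:local}
Right exchanges are locally confluent.
\end{lem}

\begin{proof}
Exchanges of disjoint pairs commute. Otherwise there are consecutive
vertices $x,y,z$ whose positions $a,b,c$ satisfy $a\ge b+|\In(y)|$ and
$b\ge c+|\In(z)|$. Writing positions as subscripts, these two inequalities
permit every step of
\begin{align*}
x_a\,y_b\,z_c&\to y_b\,x_{a+\Delta(y)}\,z_c
 \to y_b\,z_c\,x_{a+\Delta(y)+\Delta(z)}
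 \to z_c\,y_{b+\Delta(z)}\,x_{a+\Delta(y)+\Delta(z)},\\
x_a\,y_b\,z_c&\to x_a\,z_c\,y_{b+\Delta(z)}
 \to z_c\,x_{a+\Delta(z)}\,y_{b+\Delta(z)}
 \to z_c\,y_{b+\Delta(z)}\,x_{a+\Delta(y)+\Delta(z)}.\qedhere
\end{align*}
\end{proof}

\begin{thm}[Main theorem]\label{thm:main}
Right exchanges are terminating and confluent on boundary-connected
diagrams. Each such diagram is equivalent to exactly one normal diagram.
Every maximal reduction reaches it, within $\binom{n+2}3$ steps in general
and within $\binom n3$ steps if the diagram is connected.
\end{thm}

\begin{proof}
Newman's lemma~\cite{New} states that a terminating, locally confluent
relation is confluent, and so has one normal form in each equivalence
class. It applies by Theorem~\ref{thm:bound} and Lemma~\ref{lem:local}.
\end{proof}

\section{Computing normal forms}\label{sec:nf}

The remaining results come from merging two vertices into one. In running
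times, $n$ and $m$ are the numbers of vertices and edges, each taken to be
at least $1$.

\begin{defi}
A pair of vertices $(x,y)$ is \emph{aligned} if
\[ \Out(x)=PMQ,\qquad \In(y)=P'MQ', \]
where $M$ is nonempty, at least one of $P,P'$ is empty, and at least one
of $Q,Q'$ is empty. Consider a vertex between $x$ and $y$ in height, with
words $A,B$ as in~\eqref{eq:slice}. It is \emph{on the left} if $B$
contains all edges of $M$, \emph{on the right} if $A$ does, and
\emph{inside $M$} otherwise. An aligned pair is \emph{contractible} if no
vertex is inside $M$.
\end{defi}

\begin{lem}\label{lem:exists}
If a vertex is inside $M$, then so is its whole connected component. A
nonempty closed diagram without isolated vertices has a contractible pair.
\end{lem}

\begin{proof}
An edge incident to a vertex inside $M$ runs between two edges of $M$
without belonging to $M$. There is no such edge in the level just below
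$x$ or the level just above $y$. So its other end is also inside $M$.

For the second claim, choose an edge with as few vertices as possible
between its upper end $x$ and its lower end $y$. Let $T$ be the word of
those edges that occur in every level between $x$ and $y$. By minimality,
$T$ contains all outputs of $x$ and all inputs of $y$. Thus $\Out(x)$ and
$\In(y)$ are intersecting factors of $T$. Taking $M$ to be their
intersection shows that $(x,y)$ is aligned. A component inside $M$ would
contain an edge, contradicting minimality.
\end{proof}

\begin{lem}\label{lem:gather}
If $(x,y)$ is contractible, then some sequence of exchanges brings $x$
directly above $y$.
\end{lem}

\begin{proof}
A vertex on the left and a vertex on the right can be exchanged whenever
their heights are adjacent, and each stays on its side. Suppose there is a
vertex on the left. If $P$ is empty, move the highest such vertex up until
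it has passed $x$. Otherwise $P'$ is empty, and we move the lowest such
vertex down until it has passed $y$. Vertices on the right are removed in
the same way, using $Q$ and $Q'$. Repeat until none remains.
\end{proof}

Once $x$ is directly above $y$, the three levels next to them are
\[ A\,P'\In(x)\,Q'B,\qquad A\,PP'MQQ'B,\qquad A\,P\Out(y)\,Q\,B. \]
We \emph{contract} the pair by deleting the middle level and replacing
$x,y$ by a vertex $z$ with
\begin{equation}\label{eq:contract}
\In(z)=P'\In(x)\,Q',\qquad \Out(z)=P\Out(y)\,Q,\qquad h(z)=|A|.
\end{equation}
Conversely, in any diagram containing $z$ we can \emph{expand} it into $x$
and $y$, with $h(x)=h(z)+|P'|$ and $h(y)=h(z)+|P|$. An exchange of $z$
with a vertex $w$ becomes two exchanges, of $x$ and $y$ with $w$. Hence
\emph{expansion takes a sequence of exchanges to a sequence of exchanges}.

\begin{lem}\label{lem:expand}
Given a normal diagram containing $z$, a normal diagram equivalent to its
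expansion can be computed in $O(n)$ time.
\end{lem}

\begin{proof}
Write the vertex sequence of the expansion as $UxyV$. Throughout, $h$
denotes positions before any move. By right exchanges, move $x$ up as far
as it will go, past a final segment $U_2$ of $U=U_1U_2$. Likewise move $y$
down as far as it will go, past an initial segment $V_1$ of $V=V_1V_2$.
Now $U_2$ is on the right of $M$ and $V_1$ is on the left, so we can
exchange these two blocks and reach
\[ U_1\;x\;V_1\;U_2\;y\;V_2. \]
Put $\delta=\sum_{w\in V_1}\Delta(w)$. The positions in $U_2$ have grown
by $\Delta(x)+\delta$, that of $y$ has grown by $\delta$, and the others
are unchanged. So this diagram can be written down in $O(n)$ time.

We check that it is normal. There is no right exchange within a block,
since there was none before. There is none between $U_1$ and $x$, or
between $y$ and $V_2$, by construction. The last vertex of $xV_1$ begins
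no later than $M$ begins, and the inputs of the first vertex of $U_2y$ end
no earlier than $M$ ends, so these two admit none. Two junctions remain.

Suppose $V_1$ has a first vertex $s$. The given diagram was normal and $y$
passed $s$, so
\[ h(z)<h(s)+|\In(s)|\le h(z)+|P|. \]
Thus $P$ is nonempty, $P'$ is empty and $h(x)=h(z)$. The first inequality
now excludes a right exchange of $x$ and $s$.

Suppose $U_2$ has a last vertex $p$. In the same way,
\[ h(z)+|\In(z)|-|Q'|\le h(p)<h(z)+|\In(z)|. \]
Thus $Q$ is empty, and so $h(y)+|\In(y)|=h(z)+|\In(z)|+\Delta(x)$. Adding
$\Delta(x)+\delta$ to the second inequality excludes a right exchange of
$p$ and $y$.
\end{proof}

\begin{thm}\label{thm:nf}
The normal form of a boundary-connected diagram can be computed in $O(nm)$
time.
\end{thm}

\begin{proof}
If every vertex is joined to the boundary, frame the diagram. Otherwise it
is connected, and each boundary edge runs from top to bottom with all
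vertices on one side of it. We set such edges aside. In either case we may
assume that the diagram is closed and connected, so $n\le m+1$.

Compute the table of all words $\In(x),\Out(x)$ by running through the
levels, in $O(nm)$ time. By Lemma~\ref{lem:exists}, if there are at least
two vertices then an aligned pair exists, and every aligned pair is
contractible. To find one in $O(m)$ time, record the ends of each edge and
its indices in their words. Then split each $\Out(x)$ into maximal factors
shared with some $\In(y)$, and test each factor. Update the table
by~\eqref{eq:contract}. By Lemma~\ref{lem:gather} the result is the table
of a contracted diagram, again closed and connected. The exchanges of that
lemma need not be carried out.

After $n-1$ rounds a single vertex remains, which is a normal diagram.
Undo the contractions in reverse order with Lemma~\ref{lem:expand}. The
result is normal and equivalent to the input, so it is the normal form by
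Theorem~\ref{thm:main}.
\end{proof}

\section{Extension to disconnected diagrams}\label{sec:disc}

Two isolated vertices can be exchanged forever, so a general diagram need
not have a normal form. We show instead that its incidence data determine
it up to equivalence. By framing, we may restrict to closed diagrams.

\begin{defi}
A level of length $k$ has $k+1$ \emph{gaps}, numbered from $0$, which lie
before, between and after its edges. In~\eqref{eq:slice}, \emph{link} the
first $|A|+1$ gaps of $W_{i-1}$ in order to those of $W_i$, and likewise
the last $|B|+1$. The \emph{faces} are the classes of gaps generated by
links. They are the regions into which a drawing of the diagram cuts the
plane.

If $\In(x)=e_1\cdots e_k$, the \emph{source list} of $x$ is
$F_0e_1F_1\cdots e_kF_k$, where $F_j$ is the face of gap $h(x)+j$ in the
level above $x$. The \emph{target list} is defined in the same way from
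$\Out(x)$ and the level below. The \emph{scheme} of a diagram consists of
its sets of vertices, edges and faces, together with the labels and lists.
It does not record heights or positions.
\end{defi}

We need four elementary properties.
\begin{enumerate}
\item[(S1)] \emph{In a nonempty closed diagram, every face occurs in a
list.} Follow links downwards until the gap belongs to the source of the
next vertex, or is the only gap of the last level.

\item[(S2)] \emph{Exchanges preserve the scheme, and every face has a gap
outside the level that changes.} Each gap of the middle level
in~\eqref{eq:exchange} is linked to one in an outer level. Both before and
after the exchange, the identifications between the outer levels are those
of corresponding gaps in or bordering $A$, $B$ and $C$.

\item[(S3)] \emph{The scheme determines which pairs are contractible.} An
aligned pair is contractible exactly when the faces between edges of $M$
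in the target list of $x$ occur in no list of a third vertex. Indeed, if
no vertex is inside $M$, the gaps between edges of $M$ are linked only to
each other. Otherwise the highest vertex inside $M$ sits in one of these
faces.

\item[(S4)] \emph{The scheme and the pair determine the scheme of the
contraction.} The faces between edges of $M$ disappear. Every other gap of
the deleted level is linked to an outer level, and the identifications
between the outer levels are unchanged, so the other faces persist. The
lists of $z$ are spliced from those of $x$ and $y$ as
in~\eqref{eq:contract}.
\end{enumerate}

\begin{thm}\label{thm:scheme}
Two closed diagrams are equivalent if and only if their schemes are
isomorphic.
\end{thm}

\begin{proof}
One direction is (S2). For the other, choose names so that $D$ and $E$
have the same scheme. We show by induction on the number of vertices that
exchanges turn $D$ into $E$, names included. For empty diagrams there is
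nothing to do.

Suppose there is no isolated vertex. By Lemma~\ref{lem:exists} some pair
is contractible in $D$, and by (S3) it is contractible in $E$. Apply
Lemma~\ref{lem:gather} and contract it in both. By (S2) and (S4) the
results have the same scheme, so by induction they are related by
exchanges. Expanding gives $D\simeq E$.

Now suppose that $z$ is an isolated vertex, lying in a face $F$. Deleting
$z$ changes no face and no other list. By induction, exchanges turn $D-z$
into $E-z$. They carry $F$ to $F$, by (S1) or because the empty diagram
has only one face.

For a diagram $C$ with a gap $g$, let $C[g]$ be the result of inserting
$z$ at $g$. If $g$ and $g'$ are linked across a vertex $w$, then $C[g]$
and $C[g']$ differ by an exchange of $z$ and $w$. So up to exchanges we
may write $C[F]$ for any $C[g]$ with $g\in F$. If $C$ and $C'$ differ by
an exchange, (S2) gives a gap $g\in F$ outside the changed level, and the
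same exchange relates $C[g]$ to $C'[g]$. Therefore
$D\simeq(D-z)[F]\simeq(E-z)[F]\simeq E$.
\end{proof}

\section{Linear-time solution to the word problem}\label{sec:word}

It remains to compute schemes and compare them. The model of~\cite{DV} is
a random access machine on which arithmetic with unbounded integers has
unit cost. We use unbounded integers, with multiplication and division,
only for the second bound of the next lemma.

\begin{lem}\label{lem:sweep}
The scheme of a closed diagram can be computed in $O(nm)$ time with
integers of logarithmic length, and in $O(n+m)$ time with unbounded
integers.
\end{lem}

\begin{proof}
Sweep downwards, holding the current level as an alternating list of
tokens for gaps and edges. At a vertex $x$, read the $2|\In(x)|+1$ tokens
starting at index $2h(x)$, and replace them by $2|\Out(x)|+1$ new tokens.
Join the first old token to the first new one, and the last to the last.
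This builds a graph of size $O(n+m)$ on the gap tokens, whose components
are the faces.

With an array, each replacement takes $O(m)$ time. Alternatively, store
the list as the digits of one integer, in a base larger than the total
number of tokens, and precompute the $O(m)$ powers of the base that are
needed. Each replacement then takes $O(1+|\In(x)|+|\Out(x)|)$ arithmetic
operations.
\end{proof}

Consider a connected component with at least one edge, drawn on its own.
The words $\In(x),\Out(x)$ determine the cyclic order of edges at each
vertex. They thus determine the walks around its faces, taken with the
face on the left. Give each corner a \emph{weight}: $-1$ between
neighbouring inputs or neighbouring outputs, $+1$ above a vertex without
inputs or below a vertex without outputs, and $0$ between an input and an
output. A walk reverses its vertical direction exactly at the corners of
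nonzero weight. We use the standard fact that \emph{the weights sum to $2$
around the outer face and to $-2$ around every other face}
(see~\cite{BDLM}). This is Hopf's Umlaufsatz for a simple closed curve
running alongside the walk, whose half-turns the weights count.

\begin{lem}\label{lem:root}
In linear time one can choose a root vertex in a component, in a way that
depends only on the words $\In(x),\Out(x)$ and is invariant under
renaming.
\end{lem}

\begin{proof}
An isolated vertex is its own root. Otherwise, recognize the outer walk by
its total weight. Let it have length $L$, and number its steps
periodically by $i\in\mathbb Z$, with step $0$ going down. Put
$\theta_0=0$, and let $\theta_{i+1}-\theta_i$ be the weight of the corner
after step $i$. Then $\theta_{i+L}=\theta_i+2$, and step $i$ goes down
exactly when $\theta_i$ is even.

On the downward steps put $\rho(i)=i-L\theta_i/2$. This function has
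period $L$. Since $\rho(i)\equiv i\pmod L$, it attains its maximum at
exactly one step per period. Another choice of step $0$ changes $\rho$
only by a constant. Take as root the vertex from which the maximizing step
starts.
\end{proof}

\begin{thm}\label{thm:word}
Equivalence of arbitrary diagrams can be decided in $O(nm)$ time with
integers of logarithmic length, and in $O(n+m)$ time with unbounded
integers.
\end{thm}

\begin{proof}
Frame both diagrams and compute their schemes by Lemma~\ref{lem:sweep}. By
Theorem~\ref{thm:scheme}, it suffices to test these for isomorphism in
linear time.

Search each component $K$ breadth first from its root, taking edges in the
order of the lists. Write down the label and the two lists of each vertex
visited, with separators. Replace each edge and face by the rank of its
first appearance, keeping edge labels. Call the resulting word the
\emph{code} of $K$. By Lemma~\ref{lem:root}, two components have the same
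code exactly when some bijection of their vertices, edges and incident
faces preserves labels and lists. That bijection is then the one that
preserves the order of first appearance.

Join each component to the faces occurring in its lists. The resulting
graph is connected, since the plane is. It is a tree, since distinct faces
incident to $K$ lie in distinct regions of the complement of $K$. Root it
at the component of the frame. Subdivide each link between $K$ and a face
$F$ by a node labelled with the rank of $F$ in the code of $K$. Hang from
$K$ a path whose labels spell its code. Let every label also record the
kind of node that bears it.

An isomorphism of schemes induces an isomorphism of these labelled rooted
trees. Conversely, a tree isomorphism matches components with equal codes,
and matches faces compatibly with their ranks, so it gives an isomorphism
of schemes. The trees have $O(n+m)$ nodes and are built in linear time.
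Finally, isomorphism of rooted trees with $N$ nodes and integer labels of
magnitude $O(N)$ is decidable in $O(N)$ time~\cite[Section~3.2]{AHU}.
\end{proof}

\section{Recumbent isotopy}\label{sec:isotopy}

An isotopy is \emph{recumbent} if the edges run downwards at every stage.
Selinger~\cite{Sel} conjectured that this restriction can be removed from
the coherence theorem of Joyal and Street. As in~\cite{DV}, the boundary
and the order of inputs and outputs at each vertex must still be
respected.

\begin{cor}\label{cor:isotopy}
Diagrams $D$ and $E$ are equivalent if and only if some isotopy of the
plane carries a drawing of $\widehat D$ to a drawing of $\widehat E$,
matching the labels and the ordered inputs and outputs of the vertices.
\end{cor}

\begin{proof}
Each exchange is realized by such an isotopy. Conversely, such an isotopy
takes regions to regions. It preserves the regions to the left and right
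of each directed edge, and the region around each isolated vertex. These
data determine the lists, so the schemes are isomorphic and
Theorem~\ref{thm:scheme} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHU} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman, \emph{The Design
and Analysis of Computer Algorithms}, Addison-Wesley, 1974.

\bibitem{BS} S.~Barbier and L.~Schelstraete, Monoidal Gr\"obner systems
and categories of affine Brauer type, arXiv:2609.25159, 2026.

\bibitem{BDLM} P.~Bertolazzi, G.~Di Battista, G.~Liotta and C.~Mannino,
Upward drawings of triconnected digraphs, \emph{Algorithmica} 12 (1994),
476--497.

\bibitem{CDPT} J.~Cailler, N.~Delorme, S.~Perdrix and S.~Tourret, Towards
term-based verification of diagrammatic equivalence, arXiv:2602.11035,
2026.

\bibitem{DDFPR} G.~Da Lozzo, G.~Di Battista, F.~Frati, M.~Patrignani and
V.~Roselli, Upward planar morphs, arXiv:1808.10826, 2018.

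\bibitem{DV} A.~Delpeuch and J.~Vicary, Normalization for planar string
diagrams and a quadratic equivalence algorithm, \emph{Logical Methods in
Computer Science} 18(1) (2022), 10:1--10:38; arXiv:1804.07832.

\bibitem{DT} G.~Di Battista and R.~Tamassia, Algorithms for plane
representations of acyclic digraphs, \emph{Theoretical Computer Science}
61 (1988), 175--198.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin, A problem of arrangements,
\emph{Duke Mathematical Journal} 14 (1947), 305--313.

\bibitem{FM} S.~Forest and S.~Mimram, Rewriting in Gray categories with
applications to coherence, arXiv:2109.05369, 2021.

\bibitem{JS} A.~Joyal and R.~Street, The geometry of tensor calculus, I,
\emph{Advances in Mathematics} 88 (1991), 55--112.

\bibitem{Lu} X.~Lu, Remark on topological nature of upward planarity,
arXiv:2010.11582, 2020.

\bibitem{New} M.~H.~A. Newman, On theories with a combinatorial definition
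of ``equivalence'', \emph{Annals of Mathematics} 43 (1942), 223--243.

\bibitem{Pow} A.~J. Power, A 2-categorical pasting theorem, \emph{Journal
of Algebra} 129 (1990), 439--445.

\bibitem{Sel} P.~Selinger, A survey of graphical languages for monoidal
categories, in \emph{New Structures for Physics}, Lecture Notes in Physics
813, Springer, 2011, 289--355.

\bibitem{Wei} L.~Weinberg, A simple and efficient algorithm for
determining isomorphism of planar triply connected graphs, \emph{IEEE
Transactions on Circuit Theory} 13 (1966), 142--148.

\end{thebibliography}

\end{document}
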